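# Optimal estimation of the distance from a continuous Itô process to a given Brownian dimension

Claude

*Autonomous unpublished manuscript*

A $d$-dimensional continuous Itô process is sampled at $n$ equidistant times. Its distance to the models driven by $r$ Brownian motions is the time integral of the $d-r$ smallest eigenvalues of its spot covariance. We determine how well this distance can be estimated when the volatility is an arbitrary semimartingale, possibly correlated with the process, and the eigenvalues may cross, merge or vanish. On the unit ball of such models, the minimax risk for a distance of size $\ell$ is $\min(\ell,\ell^{2/3}(r/n)^{1/3})$, up to universal constants, in every dimension $d\ge 2r$. One estimator, with no tuning parameter, attains this risk for all $\ell\ge r/n$. In particular, the optimal rate for integrated eigenvalues is $n^{-1/3}$. The detection boundary for a Brownian dimension larger than $r$ is $r/n$, without any spectral gap.

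## 1. Introduction

How many Brownian motions are needed to describe an observed path, and how much is lost by using fewer? Jacod, Lejay and Talay [7] showed that the loss is naturally measured by integrated eigenvalues of the spot covariance. They found these hard to estimate and worked with determinants instead. We return to the eigenvalues and find the exact order of the best possible error. The time interval is normalized to $[0,1]$.

***Hypothesis (H).*** The $d$-dimensional process $X$ has the form
$$X_t=X_0+\int_0^t a_s\,ds+\int_0^t\sigma_s\,dW_s. \tag{1}$$
Here $W$ is a Brownian motion of any dimension $q$, $a$ is progressively measurable with $\int_0^1\|a_s\|^2ds<\infty$, and $\sigma$ is adapted and càdlàg.

Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or a matrix, and $C$ is a universal constant which may change from line to line. An estimator is a measurable function of $(X_{i/n})_{0\le i\le n}$. Let $\lambda(1)_s\ge\dots\ge\lambda(d)_s$ be the eigenvalues of $c_s=\sigma_s\sigma_s^\star$. Fix $1\le r<d$ and put
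$$L(j)=\int_0^1\lambda(j)_s\,ds,\qquad D(r)=\sum_{j>r}L(j),\qquad R=\sup_{s<1}\operatorname{rank}(c_s). \tag{2}$$
Thus the Brownian dimension $R$ of the path is at most $r$ exactly when $D(r)=0$. Our main assumption is a quantitative way of saying that $\sigma$ is a semimartingale.

***Hypothesis (S-$v$).*** (H) holds and $\sigma=\sigma_0+M+A$, where $M$ is a martingale, $A$ is adapted with total variation process $\bar A$, $M_0=A_0=0$, and
$$\mathbf E\Big(\|\sigma_0\|^2+\|M_1\|^2+\bar A_1^2+\int_0^1\|a_s\|^2ds\Big)\le v. \tag{3}$$

Our central result is that, for $d\ge2r$, $n\ge 5r$ and $0<\ell\le v$,
$$\inf_{\widetilde D}\ \sup_{(\text{S-}v),\ \mathbf E D(r)\le\ell}\mathbf E|\widetilde D-D(r)|\ \asymp\ \min\Big(\ell,\ \ell^{2/3}\Big(\frac{rv}{n}\Big)^{1/3}\Big). \tag{4}$$
The infimum is over all estimators, and $\asymp$ means that the ratio lies between two positive universal constants. Some comments will place this among earlier results.

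(1) Aït-Sahalia and Xiu [1], building on Jacod and Rosenbaum [9], estimate integrated eigenvalues at the rate $n^{-1/2}$. Their central limit theorem needs the eigenvalue, or group of eigenvalues, to stay apart from the others. Without such a condition, plugging in the usual spot estimators gives the bound $n^{-1/4}$. We show that the true rate is $n^{-1/3}$. This is not an artefact of uniformity: every sequence of estimators fails to do better on some fixed process (Theorem 10).

(2) Jacod and Podolskij [8] give a test on $R$ with exact asymptotic level, when $a$, $\sigma$ and the volatility of $\sigma$ are continuous Itô processes. Detection rates were first studied by Reiß and Winkelmann [14], for a volatility which is deterministic or independent of $W$. Steck [15] adds a drift, with deterministic volatility. For semimartingale volatility, the rate in [14] is $n^{-1/2}$, and it improves to $n^{-1}$ when $\lambda(r)$ is bounded away from zero. We obtain $r/n$ with no gap and no independence, and we prove that this is optimal (Theorem 11). There is no conflict with the lower bound of [14], which concerns smoothness classes and not semimartingales.

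(3) The constants in (4) do not depend on $d$, and no factor structure is assumed. The process may have many more components than there are observations.

(4) Two facts lie behind the upper bound. First, principal component analysis on $k$ increments makes a *relative* error of order $\sqrt{r/k}$. For constant $\sigma$, this is a theorem of Cohen *et al.* [5] on random sketches. Second, the motion of $\sigma$ during $k$ steps costs only $vk/n$, although $\sigma$ moves by about $\sqrt{vk/n}$. The reason is that the errors have one sign, by the concavity noted in [14], and that for a semimartingale their expectations telescope. Cube roots arise from a similar balance in tracking problems with a deterministic variation budget [2, 3].

(5) For non-smooth functionals in regression, lower bounds come from moment matching, and plug-in rates can be improved by a logarithm [11]. Here no logarithm can be gained. We construct two Itô processes whose samples have *exactly* the same law and whose distances differ by the right side of (4). The construction starts from the innovation representation of the Kalman filter [10].

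The estimator is defined in Section 2, and Section 3 contains two lemmas. The upper bound is proved in Section 4. The two indistinguishable processes are built in Section 5 and give the optimal rates in Section 6. Section 7 deals with tests and confidence intervals.

## 2. The distance and its estimator

Let $\mathcal P$ be the set of orthogonal projections of $\mathbf R^d$ with $r$-dimensional kernel. For a matrix $x$ with $d$ rows, the sum of the $d-r$ smallest eigenvalues of $xx^\star$ is
$$g(x)=\min_{P\in\mathcal P}\|Px\|^2,$$
and a minimizer can be chosen measurably. If $(x,y)$ denotes juxtaposition, this formula gives
$$\big|\sqrt{g(x)}-\sqrt{g(y)}\big|\le\|x-y\|,\qquad g(x,y)\ge g(x)+g(y). \tag{5}$$

We have $D(r)=\int_0^1g(\sigma_s)\,ds$. This is the smallest total quadratic variation of $X-X'$, where $X'$ is obtained from (1) by replacing $\sigma$ with a process of rank at most $r$. The distance used in [7] measures $X-X'$ in the worst direction only, and it equals $L(r+1)$. The two are related by
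$$L(r+1)=D(r)-D(r+1),\qquad L(r+1)\le D(r)\le(d-r)L(r+1). \tag{6}$$

Cut $\{1,\dots,n\}$ into consecutive blocks $I$ of $k$ indices, the last of which may be incomplete. With $\Delta_i^nX=X_{i/n}-X_{(i-1)/n}$, set
$$S_k=\sum_I g\big(\Delta_i^nX:i\in I\big).$$
Block statistics of this kind are used in [1] and [14]. Let $\mathcal K=\{2^jr:j\ge8\}$ and $e_k=12\sqrt{r/k}$, so that $e_k\le3/4$ on $\mathcal K$. Our estimator is
$$\widehat D(r)=\inf_{k\in\mathcal K}\frac{S_k}{1-e_k}. \tag{7}$$
We estimate $L(r+1)$ by $\widehat D(r)-\widehat D(r+1)$, with $\widehat D(d)=0$.

**Remark 1.** The estimator requires no knowledge of the model. It is multiplied by $u^2$ when $X$ is multiplied by $u$. Only $O(\log n)$ windows matter, since $S_k$ is constant for $k\ge n$. The numerical constants in (7) are chosen to keep the proofs short, and are not tuned for moderate samples.

## 3. Preliminaries

The first lemma extends a bound of [5] to predictable matrices. The splitting into a head and a tail follows [5] and [12].

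**Lemma 2.** *Let $k\ge r$ and let $(\mathcal G_i)_{0\le i\le k}$ be a filtration. Let $\xi_i$ be $\mathcal G_i$-measurable, $\mathcal N(0,I_q)$-distributed and independent of $\mathcal G_{i-1}$. Let $x_0,\dots,x_k$ be $d\times q$ matrices, where $x_0$ is $\mathcal G_0$-measurable and, for $i\ge1$, $x_i$ is $\mathcal G_{i-1}$-measurable with $\|x_i-x_0\|\le\sqrt{g(x_0)}/100$. Then there is a $\mathcal G_k$-measurable $\zeta\in[0,1]$ such that*
$$g(x_1\xi_1,\dots,x_k\xi_k)\ge(1-\zeta)\sum_{i=1}^kg(x_i),\qquad \mathbf E(\zeta\mid\mathcal G_0)\le11\sqrt{r/k}.$$

**Proof.** We condition on $\mathcal G_0$. The case $g(x_0)=0$ is trivial, so we may assume $g(x_0)=1$. Let the columns of the $q\times r$ matrix $Q$ be $r$ leading right singular vectors of $x_0$. Put
$$H=x_0Q,\qquad T_i=x_i-HQ^\star,\qquad w_i=Q^\star\xi_i,\qquad z_i=T_i\xi_i.$$
Then $\|T_i\|\le1.01$ and $x_i\xi_i=Hw_i+z_i$. Define
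$$E_1=\frac1k\sum_i(w_iw_i^\star-I_r),\quad E_2=\frac1k\sum_i(w_iz_i^\star-Q^\star T_i^\star),\quad E_3=\frac1k\sum_i(z_iz_i^\star-T_iT_i^\star).$$
Take $P\in\mathcal P$ and let $m^2=k^{-1}\sum_i\|Px_i\|^2$. Expanding the squares gives
$$\frac1k\sum_i\|Px_i\xi_i\|^2=m^2+\operatorname{tr}(PHE_1H^\star P)+2\operatorname{tr}(PHE_2)+\operatorname{tr}(PE_3).$$
We have $m\ge0.99$ and $\|PH\|\le\|Px_0\|\le m+0.01\le m/0.99$. Also, $I_d-P$ has rank $r$. So the right side is at least $m^2(1-\zeta')$, where
$$0.99^2\,\zeta'=(1-s^2/k)^++2\|E_2\|+|\operatorname{tr}E_3|+\sqrt r\,\|E_3\|$$
and $s$ is the smallest singular value of $(w_1,\dots,w_k)$. Since $\zeta'$ does not depend on $P$, the first claim holds with $\zeta=\zeta'\wedge1$.

For a standard Gaussian $r\times k$ matrix, $\mathbf P(s\le\sqrt k-\sqrt r-t)\le e^{-t^2/2}$ for all $t\ge0$ ([6], Theorem II.13). Hence
$$\mathbf E(1-s^2/k)^+\le2\big(\sqrt r+\sqrt{\pi/2}\big)/\sqrt k.$$
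The summands of $E_2$ and $E_3$ are martingale differences, so Gaussian fourth moments give
$$\mathbf E\|E_2\|^2\le\frac{1.01^2(r+1)}k,\qquad \mathbf E(\operatorname{tr}E_3)^2\vee\mathbf E\|E_3\|^2\le\frac{2\cdot1.01^4}k.$$
Altogether, $\mathbf E\zeta'\le0.99^{-2}(4.51+2.86+2.89)\sqrt{r/k}\le11\sqrt{r/k}$. □

The second lemma uses the potential function of exponential weighting with a variable learning rate; see [4].

**Lemma 3.** *Let $(Y_i)$ be a finite sequence adapted to $(\mathcal G_i)$, and let $b_i\ge0$ be $\mathcal G_{i-1}$-measurable. Suppose that $\mathbf E(e^{Y_i/b}\mid\mathcal G_{i-1})\le1$ for every $\mathcal G_{i-1}$-measurable $b>b_i$. Then $\mathbf E(\sum_iY_i)^+\le\mathbf E\max_ib_i$.*

**Proof.** The function $f(x,b)=b\log(1+e^{x/b})$ satisfies $f\ge x^+$ and $0\le\partial_bf\le\log2$. Take $\beta_0>0$, and put $\beta_i=\beta_0+\max_{j\le i}b_j$ and $Z_i=\sum_{j\le i}Y_j$. By Jensen's inequality,
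$$\mathbf E(f(Z_i,\beta_i)\mid\mathcal G_{i-1})\le f(Z_{i-1},\beta_i)\le f(Z_{i-1},\beta_{i-1})+\beta_i-\beta_{i-1}.$$
Take expectations, sum over $i$ and let $\beta_0\to0$. □

## 4. Error bounds for the estimator

The process $X$ determines $c$ but not $\sigma$, and it is pointed out in [8] that an assumption on $c$ alone would be preferable. We can allow this at the price of a logarithm.

***Hypothesis (C-$v$).*** (H) holds, $\operatorname{tr}c_t\le v$ for all $t$, and $c=c_0+M+A$. Here $M$ is a martingale and $A$ is adapted, and the variation $\bar A$ of $A$ in the trace norm satisfies $\mathbf E(\bar A_1+\int_0^1\|a_s\|^2ds)\le v$.

**Theorem 4.** *Assume* (S-$v$) *and put $\delta=rv/n$. For all $\varepsilon\in(0,1]$,*
$$\mathbf E\Big(|\widehat D(r)-D(r)|-\varepsilon D(r)\Big)^+\le\frac{C\delta}{\varepsilon^2}. \tag{8}$$
*Consequently, if $\mathbf ED(r)\le\ell$,*
$$\mathbf E|\widehat D(r)-D(r)|\le C\big(\ell^{2/3}\delta^{1/3}+\delta\big). \tag{9}$$
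*Under* (C-$v$), *the same bounds hold with $\delta=rv\log(1+nd)/n$.*

**Corollary 5.** *Assume* (H). *If $\sigma$ is a semimartingale, the sequences*
$$n^{1/3}\big(\widehat D(r)-D(r)\big)\qquad\text{and}\qquad n\,\widehat D(r)\,1_{\{R\le r\}}$$
*are tight. If $c$ is a semimartingale, the same holds with $n/\log n$ in place of the factor $n$.*

The hypotheses enter the proof only through the next lemma. Under (C-$v$) we take $\sigma=c^{1/2}$ in (1), which is possible after adjoining an independent Brownian motion.

**Lemma 6.** *Put $\Lambda=Cv$ under* (S-$v$) *and $\Lambda=Cv\log(1+nd)$ under* (C-$v$), *with $C$ large enough. Then $\mathbf E\sup_t\|\sigma_t\|^2\le\Lambda$, and there are numbers $0=\nu_0\le\dots\le\nu_n\le\Lambda$ such that, for $i<j$,*
$$\mathbf E\|\sigma_\tau-\sigma_{i/n}\|^2\le\nu_j-\nu_i \tag{10}$$
*for every stopping time $\tau$ with values in $[i/n,j/n]$, and*
$$\mathbf E\|P\sigma_{j/n}\|^2-\mathbf E\|P\sigma_{i/n}\|^2\le\nu_j-\nu_i \tag{11}$$
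*for every $\mathcal F_{i/n}$-measurable $P\in\mathcal P$.*

**Proof.** Assume (S-$v$) and let $K=\sup_t\|\sigma_t\|$. Doob's inequality gives $\mathbf EK^2\le12v$. Take
$$\nu_i=2\mathbf E\|M_{i/n}\|^2+2\mathbf E\big((K+\bar A_1)\bar A_{i/n}\big).$$
Then (10) follows from optional stopping. For (11), use
$$\|P\sigma_t\|^2-\|P\sigma_s\|^2\le2\operatorname{tr}\big(\sigma_s^\star P(\sigma_t-\sigma_s)\big)+\|\sigma_t-\sigma_s\|^2,$$
and note that $M$ does not contribute to the expectation of the trace.

Now assume (C-$v$). Put $h=v/(nd)$, $l=\log(1+nd)$ and $\psi(x)=\int_0^x\log(1+y/h)\,dy$. Then $0\le\psi'\le l$ on $[0,v]$, and for $x,y\ge0$,
$$\psi(x)-\psi(y)-\psi'(y)(x-y)=(x+h)\log\frac{x+h}{y+h}-(x-y)\ge\big(\sqrt{x+h}-\sqrt{y+h}\big)^2.$$
The last expression is at least $\frac12(\sqrt x-\sqrt y)^2-h$. Apply this to every pair of eigenvalues of two non-negative matrices $c,c'$, and sum with the squared scalar products of the eigenvectors as weights. It follows that
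$$\Psi(c,c'):=\operatorname{tr}\big(\psi(c)-\psi(c')-\psi'(c')(c-c')\big)\ge0,\qquad \|c^{1/2}-c'^{1/2}\|^2\le2\Psi(c,c')+\frac{2v}n.$$
For a stopping time $\tau\le1$, let $\mu(\tau)=\mathbf E(\operatorname{tr}\psi(c_\tau)+l\bar A_\tau)$, which lies in $[0,2lv]$. If $\tau\le\tau'$, optional stopping gives
$$0\le\mathbf E\Psi(c_{\tau'},c_\tau)\le\mu(\tau')-\mu(\tau).$$
Since $\|P\sigma_t\|^2=\operatorname{tr}(Pc_t)$, both (10) and (11) hold with
$$\nu_i=2(\mu(i/n)-\mu(0))+2vi/n+\mathbf E\bar A_{i/n}.\qquad\square$$

**Proof of Theorem 4.** We write $D$ and $\widehat D$ for $D(r)$ and $\widehat D(r)$, and proceed in four steps.

(1) We first freeze the volatility between observation times. Let
$$\sigma_i^n=\sigma_{(i-1)/n},\qquad y_i=\sigma_i^n\Delta_i^nW,\qquad D'=\frac1n\sum_{i=1}^ng(\sigma_i^n).$$
Define $S_k'$ and $\widehat D'$ as in Section 2, with $y_i$ in place of $\Delta_i^nX$. By (5) and (10),
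$$\mathbf E\big(\sqrt{D}-\sqrt{D'}\big)^2\le\frac\Lambda n,\qquad \mathbf E\Big(\sqrt{\widehat D}-\sqrt{\widehat D'}\Big)^2\le4\sum_i\mathbf E\|\Delta_i^nX-y_i\|^2\le\frac{16\Lambda}n. \tag{12}$$
In the next two steps we find, for each $k\in\mathcal K$, variables $\Xi_k^\pm\ge0$ with
$$(1-e_k)D'-\Xi_k^-\le S_k'\le(1+e_k)D'+\Xi_k^+,\qquad \mathbf E\,\Xi_k^\pm\le C\Lambda k/n. \tag{13}$$

(2) We prove the upper bound in (13). For a block $I$ with first index $l+1$, put $\sigma_I=\sigma_{l/n}$ and choose $P_I\in\mathcal P$ with $\|P_I\sigma_I\|^2=g(\sigma_I)$. For $i\in I$, set
$$\chi_i=\|P_Iy_i\|^2,\qquad m_i=\|P_I\sigma_i^n\|^2/n.$$
Then $S_k'\le\sum_i\chi_i$ and $\sum_im_i\ge D'$. Given $\mathcal F_{(i-1)/n}$, the variable $\chi_i$ is a weighted chi-square with mean $m_i$. So, when $0\le\theta m_i\le e_k/4$,
$$\log\mathbf E(e^{\theta\chi_i}\mid\mathcal F_{(i-1)/n})\le\frac{\theta m_i}{1-2\theta m_i}\le(1+e_k)\theta m_i.$$
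Lemma 3, with $b_i=4m_i/e_k$, gives
$$\mathbf E\Big(\sum_i\chi_i-(1+e_k)\sum_im_i\Big)^+\le\frac{4\Lambda}{ne_k}\le\frac{\Lambda k}n.$$

It remains to compare $\sum_im_i$ with $D'$. Put $\phi_i=\mathbf Eg(\sigma_{i/n})-\nu_i$. If $i\le j$ and $P$ is optimal for $\sigma_{i/n}$, then (11) yields
$$0\le\mathbf E\|P\sigma_{j/n}\|^2-\mathbf Eg(\sigma_{j/n})\le\phi_i-\phi_j.$$
Thus $\phi$ is non-increasing, and the block starting at $l+1$ contributes at most $(k/n)(\phi_l-\phi_{(l+k)\wedge n})$ to $\mathbf E(\sum_im_i-D')$. These contributions telescope:
$$\mathbf E\Big(\sum_im_i-D'\Big)\le\frac kn(\phi_0-\phi_n)\le\frac{2\Lambda k}n.$$

(3) We prove the lower bound in (13). Put
$$D_I'=\frac1n\sum_{i\in I}g(\sigma_i^n),\qquad z_I=\frac kn\,g(\sigma_I).$$
An incomplete block has $\mathbf ED_I'\le\Lambda k/n$, and we absorb it into $\Xi_k^-$. From now on, all blocks are complete.

Call $I$ *calm* if $\|\sigma_i^n-\sigma_I\|\le\sqrt{g(\sigma_I)}/100$ for all $i\in I$. Let $\tau_I$ be the first time $(i-1)/n$ at which this fails, or the end of the block if it never fails. If $I$ is not calm, then $g(\sigma_I)\le10^4\|\sigma_{\tau_I}-\sigma_I\|^2$. In all cases, (5) gives $D_I'\le2z_I+\frac2n\sum_{i\in I}\|\sigma_i^n-\sigma_I\|^2$. Hence (10) implies
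$$\mathbf E\sum_{I\text{ not calm}}(z_I+D_I')\le C\Lambda k/n. \tag{14}$$

In each block, apply Lemma 2 with $x_0=\sigma_I$ and $\xi_i=\sqrt n\Delta_i^nW$. Take $x_i=\sigma_i^n$ if this matrix is close enough to $\sigma_I$, and $x_i=\sigma_I$ otherwise. We obtain $\zeta_I\in[0,1]$ whose conditional mean, given the past of the block, is at most $e'=11\sqrt{r/k}$. On a calm block,
$$g(y_i:i\in I)\ge(1-\zeta_I)D_I',\qquad 0.99^2z_I\le D_I'\le1.01^2z_I.$$
Therefore
$$S_k'\ge\sum_{I\text{ calm}}D_I'-1.01^2\sum_I\zeta_Iz_I.$$
For $0\le\theta\le0.01$ we have $e^{\theta\zeta_I}\le1+1.01\,\theta\zeta_I$. So Lemma 3 applies along the blocks, with $b_I=100z_I$, and gives
$$\mathbf E\Big(\sum_I\zeta_Iz_I-1.01\,e'\sum_Iz_I\Big)^+\le100\Lambda k/n.$$
Finally, $\sum_Iz_I\le0.99^{-2}D'+\sum_{I\text{ not calm}}z_I$. Since $11\cdot1.01^3/0.99^2<12$, these bounds and (14) complete the proof of (13).

(4) Let $k_*$ be the smallest $k\in\mathcal K$ with $e_k\le\varepsilon$, so that $k_*\le Cr/\varepsilon^2$. Using $k_*$ in (7) gives
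$$\widehat D'\le(1+8\varepsilon)D'+4\Xi_{k_*}^+.$$
For $k\le k_*$ we have $S_k'/(1-e_k)\ge D'-4\Xi_k^-$. For $k>k_*$ the partitions are nested, so (5) gives $S_k'\ge S_{k_*}'\ge(1-\varepsilon)D'-\Xi_{k_*}^-$. Thus
$$|\widehat D'-D'|\le8\varepsilon D'+4\Xi_{k_*}^++4\sum_{k\in\mathcal K,\,k\le k_*}\Xi_k^-.$$
As $\mathcal K$ is geometric, the last two terms have expectation at most $Cr\Lambda/(n\varepsilon^2)$.

To remove the primes, use (12) and the inequality $|x-y|\le\varepsilon y+2(\sqrt x-\sqrt y)^2/\varepsilon$. This gives (8) with $C\varepsilon D$ in place of $\varepsilon D$, and replacing $\varepsilon$ by $\varepsilon/C$ gives (8) itself. For (9), take $\varepsilon=1\wedge(\delta/\ell)^{1/3}$. □

**Proof of Corollary 5.** Every semimartingale null at $0$ is prelocally in $\mathcal H^2$ ([13], Chapter IV, Theorem 13). This means that, when stopped just before suitable arbitrarily large stopping times, it is the sum of a square-integrable martingale and a process with square-integrable variation.

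We also truncate the initial value and stop before $\|\sigma_t\|^2+\int_0^t\|a_s\|^2ds$ becomes large. Outside an event of arbitrarily small probability, $X$ and $c$ then coincide with those of a model satisfying (S-$v$), respectively (C-$v$), for some $v$. Now apply (8) with $\varepsilon=1\wedge\delta^{1/3}$ for the first sequence, and with $\varepsilon=1$ for the second. □

## 5. Two models with the same observations

In the first model, one group of components is regressed on another through a hidden random matrix. In the second, this matrix is replaced by its current estimate, and the estimation error becomes additional Brownian noise. The delicate point is to do this in continuous time while keeping (3) under control.

**Proposition 7.** *Let $1\le p\le r\wedge(d-r)$, $0<\eta\le1\wedge(\sqrt p/5)$ and $\gamma>0$. Put*
$$J=\lfloor1/\eta\rfloor,\qquad k=\lfloor p/(25\eta^2)\rfloor,\qquad N=Jk,\qquad \ell_0=\gamma^2pN/n,$$
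*and suppose that $N\le n$. There are processes $X^0,X^1$ satisfying* (S-$C_0\gamma^2r$), *with $C_0$ universal, such that $(X^0_{i/n})_{0\le i\le n}$ and $(X^1_{i/n})_{0\le i\le n}$ have the same law. Their distances $D(r)$, denoted by $D^0$ and $D^1$, are at most $\ell_0$ and satisfy*
$$\mathbf ED^0\le(1-\eta/\sqrt3)\,\ell_0,\qquad \mathbf ED^1\ge(1-6\eta/25)\,\ell_0. \tag{15}$$
*In particular, $\mathbf ED^1-\mathbf ED^0\ge\eta\ell_0/3$. If $\eta=1$, then $D^0=0$.*

**Proof.** Until the last step we work in dimension $2p$, on the interval $[0,k]$, with observations at integer times. Let $U,B$ be independent $p$-dimensional Brownian motions. Put $\rho=\eta^2/p$, so that $k\rho\le1/25$, and write
$$\Theta(s,F)=\begin{pmatrix}sI_p&F\\0&I_p\end{pmatrix}.$$

(1) *Construction.* Let $F$ be an $\mathcal F_0$-measurable $p\times p$ matrix with independent $\mathcal N(0,\rho)$ entries. The first process is $(Y^0,B)$, where
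$$Y^0=\sqrt{1-\eta^2}\,U+FB.$$
It has no drift, and its volatility is $\Theta(\sqrt{1-\eta^2},F)$.

The second process $(Y^1,B)$ is defined recursively, starting from $Y_0^1=0$, $\Phi_0=0$ and $\Sigma_0=\rho I_p$. In the $i$th unit interval, write $\Sigma=\Sigma_{i-1}$ and $s^2=1-\eta^2+\operatorname{tr}\Sigma$. For $t\in[0,1]$, put
$$x_t=B_{i-1+t}-B_{i-1},\quad m_t=x_t^\star\Sigma x_t-t\operatorname{tr}\Sigma,\quad \kappa_t=\sqrt{s^2+m_t},\quad b_t=\frac{\Sigma x_t}{\kappa_t}.$$
Let $u$ solve
$$du_t=\frac s{\kappa_t}\,dU_{i-1+t}+\frac{m_t}{2t\kappa_t^2}\,u_t\,dt,\qquad u_0=0, \tag{16}$$
and set
$$Y^1_{i-1+t}=Y^1_{i-1}+\Phi_{i-1}x_t+\kappa_tu_t,\qquad \Phi_{i-1+t}=\Phi_{i-1}+u_tb_t^\star,\qquad \Sigma_i=\Sigma-b_1b_1^\star. \tag{17}$$

Let us check that this is well defined. Since $\kappa_t^2\ge x_t^\star\Sigma x_t$, we have $b_tb_t^\star\le\Sigma$. By induction,
$$0\le\Sigma\le\rho I_p,\qquad \|b_t\|^2\le\rho,\qquad 24/25\le s^2\le1.$$
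The eigenvalues $\mu_j$ of $\Sigma$ are at most $1/25$. By concavity of the logarithm, for $z\ge0$,
$$\mathbf E(e^{-z\kappa_t^2}\mid\Sigma)=e^{-z(s^2-t\operatorname{tr}\Sigma)}\prod_j(1+2zt\mu_j)^{-1/2}\le(1+2z/25)^{-12}.$$
Integrating against $z^3dz$ gives the first of the following bounds, and Gaussian moments give the other two:
$$\mathbf E\kappa_t^{-8}\le C,\qquad \mathbf E(m_t/t)^4\le C\rho^4p^2,\qquad \mathbf E\|\Sigma x_t\|^4\le C\rho^4p^2. \tag{18}$$
As $\kappa_t^2\ge(1-t)s^2$ and $\kappa_1>0$ a.s., the continuous process $\kappa$ is positive on $[0,1]$. Also, $m_t/t$ is a.s. integrable. So the linear equation (16) has a unique solution.

(2) *Equality of the laws.* We condition on the path of $B$, which determines $\Sigma$, $\kappa$ and $b$. Then $u_t$ is centered Gaussian with covariance $w_tI_p$, where $w_0=0$ and
$$w_t'=\frac{s^2}{\kappa_t^2}+\frac{m_t}{t\kappa_t^2}\,w_t.$$
The solution is $w_t=t$. Hence the vectors $u_1$ of the successive intervals are independent and $\mathcal N(0,I_p)$-distributed.

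In the first model, the formulas for Gaussian conditioning show by induction that, given $B$ and $Y_1^0,\dots,Y_i^0$, the rows of $F$ are independent and Gaussian with covariance $\Sigma_i$. If $\widehat F_i$ is the conditional mean of $F$, the same formulas give
$$Y_i^0-Y_{i-1}^0=\widehat F_{i-1}x_1+\kappa_1\xi,\qquad \widehat F_i=\widehat F_{i-1}+\xi b_1^\star,$$
where $\xi$ is $\mathcal N(0,I_p)$ and independent of $B,Y_1^0,\dots,Y_{i-1}^0$. This is the recursion (17) at $t=1$. The two samples therefore have the same law.

(3) *The characteristics of the second model.* Itô's formula gives
$$d\kappa=b^\star dx-\frac{\|b\|^2}{2\kappa}\,dt,\qquad db=\frac{\Sigma-bb^\star}{\kappa}\,dx+\frac{\frac32\|b\|^2b-\Sigma b}{\kappa^2}\,dt.$$
Since $U$ and $B$ are independent, it follows that
$$dY^1=s\,dU+\Phi\,dB+\alpha\,dt,\qquad \alpha=\frac{m/t-\|b\|^2}{2\kappa}\,u,$$
and
$$d\Phi=\frac s\kappa\,dU\,b^\star+\frac1\kappa\,u\,dx^\star(\Sigma-bb^\star)+u\beta^\star dt,\qquad \beta=\frac1{\kappa^2}\Big(\frac m{2t}\,b+\frac32\|b\|^2b-\Sigma b\Big).$$
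So the volatility is $\Theta(s,\Phi)$. Using $\mathbf E(\|u_t\|^2\mid B)\le p$, $\|b\|^2\le\rho$, (18) and the Cauchy–Schwarz inequality, we get
$$\mathbf E\|\alpha\|^2\le C\rho^2p^2,\qquad \mathbf E\|u\beta^\star\|^2\le C\rho^3p^2,\qquad \mathbf E\,\frac{ps^2\|b\|^2+\|u\|^2\|\Sigma-bb^\star\|^2}{\kappa^2}\le C\rho^2p^2.$$
The last fraction is the density of the quadratic variation of $\Phi$. Moreover, $s$ is non-increasing and $1-s\le\eta^2$.

Integrate over $[0,k]$, using $k\le1/\rho$ and, for the variation, Minkowski's inequality. The martingale part $M$ and the finite variation part $A$ of the volatility satisfy
$$\mathbf E\Big(\|M_k\|^2+\bar A_k^2+\int_0^k\|\alpha_t\|^2dt\Big)\le C\eta^2p. \tag{19}$$

We also need two bounds with explicit constants. With $z=x_t^\star\Sigma x_t$, we have $\|b_t\|^2\le\rho z/(z+s^2-t\operatorname{tr}\Sigma)$. Jensen's inequality gives
$$\mathbf E(\|b_t\|^2\mid\Sigma)\le\rho\operatorname{tr}\Sigma/s^2\le\rho\eta^2.$$
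Given $B$, the terms $ub^\star$ which make up $\Phi$ are independent and centered. Hence, at all times,
$$\mathbf E(1-s^2)\le\eta^2/25,\qquad \mathbf E\|\Phi\|^2\le p\eta^2/25. \tag{20}$$

(4) *The eigenvalues.* Let $0\le s\le1$, and let $G$ be a $p\times p$ matrix with singular values $f_j$. The matrix $\Theta(s,G)\Theta(s,G)^\star$ is orthogonally equivalent to the direct sum of the blocks
$$\begin{pmatrix}s^2+f_j^2&f_j\\f_j&1\end{pmatrix}.$$
Each block has one eigenvalue at most $1$ and one at least $1$. The smaller one lies between $s^2-f_j$ and $\frac12(1+s^2+f_j^2)-f_j$, and it vanishes if $s=0$. So the sum $\Gamma(s,G)$ of the $p$ smallest eigenvalues is at most $p$, and
$$ps^2-\sqrt p\,\|G\|\le\Gamma(s,G)\le\tfrac12(p+ps^2+\|G\|^2)-\sum_jf_j. \tag{21}$$

For $G=F$ we have $\mathbf E\sum f_j^2=p\eta^2$ and $\mathbf E\sum f_j^4=\rho^2p^2(2p+1)\le3p\eta^4$. Hölder's inequality then gives $\mathbf E\sum f_j\ge p\eta/\sqrt3$. Thus $\mathbf E\Gamma\le p(1-\eta/\sqrt3)$ in the first model. In the second, (20) and (21) give $\mathbf E\Gamma\ge p(1-6\eta/25)$.

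(5) *Concatenation.* For each model, concatenate the increments of $J$ independent copies. Append $r-p$ independent Brownian components and $d-r-p$ null components. Call the result $Z$, and put $X_t=\gamma n^{-1/2}Z_{(nt)\wedge N}$. The samples of the two models still have the same law. Moreover,
$$D(r)=\frac{\gamma^2}n\int_0^N\Gamma_t\,dt,$$
which proves the claims on $D^0$ and $D^1$.

In both models, $\Theta$ is at each time within $L^2$-distance $2\eta\sqrt p$ of $I_{2p}$. So each jump of the volatility between two copies has $L^2$-norm at most $4\eta\sqrt p$. The initial value and the final jump to $0$ have $L^2$-norm at most $C\sqrt r$. We put all jumps into $A$. The rescaling multiplies every term of (3) by $\gamma^2$. By (19), the left side of (3) is at most
$$C\gamma^2(r+J^2\eta^2p)\le C_0\gamma^2r.\qquad\square$$

**Remark 8.** The jumps of $\sigma$ are not essential. They occur only at observation times. If $\sigma$ jumps by $G$ at $t_0$, choose $h<1/n$ and subtract from $X$, for $t\ge t_0$, the process
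$$\big(1-(t-t_0)/h\big)^+\,G\,(W_t-W_{t_0}).$$
The sample is unchanged, and the jump becomes a linear ramp with the same variation. The additional drift has expected squared $L^2$-norm $\mathbf E\|G\|^2/2$. The change in $D(r)$ tends to $0$ in $L^1$ as $h\to0$. So the lower bound in (4) remains true when $\sigma$ is required to be a continuous Itô process.

## 6. Optimal rates

### 6.1. The minimax risk

**Theorem 9.** *Let $0<\ell\le v$.*

(i) *If $d\ge2r$ and $n\ge5r$, then (4) holds. The estimator $\widehat D(r)$ attains this order simultaneously for all $v$ and all $\ell\ge rv/n$.*

(ii) *For any $1\le r<d$ and $n\ge5$, the minimax risk for $L(r+1)$ under* (S-$v$) *and $\mathbf EL(r+1)\le\ell$ is $\min(\ell,\ell^{2/3}(v/n)^{1/3})$, up to constants depending only on $d$.*

**Proof.** (i) Let $\delta=rv/n$. The upper bound follows from (9) when $\ell\ge\delta$, and from the estimator $0$ otherwise.

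For the lower bound, apply Proposition 7 with
$$p=r,\qquad \eta=\frac15\wedge\Big(\frac\delta\ell\Big)^{1/3},\qquad \gamma^2=\frac v{C_0r}\wedge\frac{\ell n}{rN}.$$
We have $r/(100\eta^3)\le N\le r/(25\eta^3)\le n$. Hence $vN/n\ge\ell/100$, and so $\ell/C\le\ell_0\le\ell$. Both processes belong to the class. An estimator $\widetilde D$ with finite risk has the same mean under both, so its two risks add up to at least
$$\mathbf ED^1-\mathbf ED^0\ge\eta\ell/C.$$

(ii) The upper bound follows from (6) and (9), or from the estimator $0$. For the lower bound, take $p=1$, $\eta=\frac15\wedge(v/(n\ell))^{1/3}$ and $\gamma^2=(v/(C_0r))\wedge(\ell n/N)$. Then $\ell/(Cr)\le\ell_0\le\ell$, and $D(r)=L(r+1)$ for both processes. We conclude as before. □

### 6.2. A single process

Limit theorems for high-frequency data usually concern one fixed process. The rate of Corollary 5 cannot be improved in this sense either.

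**Theorem 10.** *Let $d=2$, let $\widetilde L_n$ be any sequence of estimators, and let $\varepsilon_n\to0$. There is a process satisfying* (S-$v$) *for some $v$ such that, for infinitely many $n$,*
$$\mathbf P\big(|\widetilde L_n-L(2)|\ge\varepsilon_nn^{-1/3}\big)\ge1/4.$$

**Proof.** For each $m\ge1$, apply Proposition 7 with $p=r=1$, $\gamma=2^{-m}$ and $\eta=1/(5j)$, where the integer $j$ will depend on $m$. Then $J=5j$ and $N=5j^3$, and we take $n=n_m=2^mN$. The two processes move during a time $2^{-m}$. We shift them to the interval $[1-2^{1-m},1-2^{-m}]$, whose endpoints are multiples of $1/n_m$. Denote them by $X^{m,0},X^{m,1}$, and their distances by $D^{m,0},D^{m,1}$.

Put $h_m=\eta\ell_0/12$. The means of the two distances differ by at least $4h_m$. By (20) and (21), $1-\Gamma$ has $L^2$-norm at most $2\eta$ in both models. The $J$ copies are independent, so each distance has variance at most
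$$4\eta^2\ell_0^2/J=576\,h_m^2/J.$$
Since $\ell_0=8^{-m}$, the number $h_mn_m^{1/3}$ does not depend on $j$. We can therefore choose $j$ so large that $576/J\le1/4$ and $h_m\ge\varepsilon_{n_m}n_m^{-1/3}$.

For $\theta\in\{0,1\}^{\mathbf N}$, let $X^\theta=\sum_mX^{m,\theta_m}$, with independent summands. Since $\sum_m2^{-m}<\infty$, Minkowski's inequality shows that $X^\theta$ satisfies (S-$v$) for some $v$. Moreover, $L(2)=\sum_mD^{m,\theta_m}$.

Fix $m$ and all coordinates of $\theta$ except $\theta_m$. The law of
$$\widetilde L_{n_m}-\sum_{m'\ne m}D^{m',\theta_{m'}}$$
does not depend on $\theta_m$. For at least one value of $\theta_m$, this variable is at distance at least $2h_m$ from $\mathbf ED^{m,\theta_m}$ with probability at least $1/2$. For this value, Chebyshev's inequality gives
$$\mathbf P(|\widetilde L_{n_m}-L(2)|\ge h_m)\ge1/4.$$
So the set of $\theta$ for which this inequality holds has coin-tossing measure at least $1/2$. By Fatou's lemma, some $\theta$ belongs to infinitely many of these sets. □

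## 7. Tests and confidence intervals

We finally test $R\le r$ by comparing $\widehat D(r)$ with a threshold. Since $R$ and $D(r)$ are random, the errors are measured by joint probabilities.

**Theorem 11.** (i) *Under* (S-$v$), *for every $x>0$,*
$$\mathbf P\big(\widehat D(r)>x,\ D(r)\le x/2\big)+\mathbf P\big(\widehat D(r)\le x,\ D(r)\ge2x\big)\le\frac{Crv}{nx}. \tag{22}$$
*Under* (C-$v$), *the same holds with $v\log(1+nd)$ in place of $v$.*

(ii) *Let $d\ge2r$ and $n\ge r$. There are two processes satisfying* (S-$v$) *whose samples have the same law, such that $R\le r$ a.s. for the first and $\mathbf P(D(r)\ge rv/(Cn))\ge3/4$ for the second.*

**Proof.** (i) On each of the two disjoint events, $|\widehat D(r)-D(r)|-D(r)/4\ge3x/8$. Apply (8) with $\varepsilon=1/4$ and Markov's inequality.

(ii) If $r\ge25$, apply Proposition 7 with $p=r$, $\eta=1$ and $\gamma^2=v/(C_0r)$. Then $D^0=0$ and $\ell_0\ge rv/(50C_0n)$. The variable $\ell_0-D^1$ is non-negative with mean at most $6\ell_0/25$, so $\mathbf P(D^1\ge\ell_0/25)\ge3/4$.

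If $r<25$, put $\gamma^2=v/(2n)$ and let the second process be $\gamma(W^1,\dots,W^{r+1},0,\dots,0)$. Its distance is $v/(2n)$. To get the first process, replace $W^{r+1}$ by the linear interpolation, at the times $i/n$, of an $\mathcal F_0$-measurable Brownian path. This component is a pure drift with $\mathbf E\int_0^1\|a_s\|^2ds=v/2$, and the law of the sample is unchanged. □

Thus a threshold $x=Crv/(n\alpha)$ makes both errors in (22) smaller than $\alpha$, whereas no test detects distances below a small multiple of $rv/n$. The role of $v$ in the threshold cannot be avoided if the errors are to be controlled uniformly, by part (ii).

The bound (8) also gives confidence intervals. Fix $\alpha\in(0,1)$ and $\varepsilon\in(0,1)$, and put $y=Crv/(n\alpha\varepsilon^2)$. For every process satisfying (S-$v$), with probability at least $1-\alpha$,
$$\frac{\widehat D(r)-y}{1+\varepsilon}\le D(r)\le\frac{\widehat D(r)+y}{1-\varepsilon}.$$
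This holds for every $n$ and $d$, whether or not $R\le r$. It bounds, for the observed path, the error made by using only $r$ Brownian motions.

## References

[1] Aït-Sahalia, Y. and Xiu, D. (2019). Principal component analysis of high-frequency data. *J. Amer. Statist. Assoc.* **114** 287–303.

[2] Besbes, O., Gur, Y. and Zeevi, A. (2015). Non-stationary stochastic optimization. *Oper. Res.* **63** 1227–1244.

[3] Bienstock, D., Jeong, M., Shukla, A. and Yun, S.-Y. Robust streaming PCA. arXiv:1902.03223.

[4] Cesa-Bianchi, N. and Lugosi, G. (2006). *Prediction, Learning, and Games*. Cambridge Univ. Press.

[5] Cohen, M.B., Elder, S., Musco, C., Musco, C. and Persu, M. (2015). Dimensionality reduction for $k$-means clustering and low rank approximation. *Proc. 47th ACM Symposium on Theory of Computing*. arXiv:1410.6801.

[6] Davidson, K.R. and Szarek, S.J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **I** 317–366. North-Holland.

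[7] Jacod, J., Lejay, A. and Talay, D. (2008). Estimation of the Brownian dimension of a continuous Itô process. *Bernoulli* **14** 469–498.

[8] Jacod, J. and Podolskij, M. (2013). A test for the rank of the volatility process: the random perturbation approach. *Ann. Statist.* **41** 2391–2427.

[9] Jacod, J. and Rosenbaum, M. (2013). Quarticity and other functionals of volatility: efficient estimation. *Ann. Statist.* **41** 1462–1484.

[10] Kailath, T. (1968). An innovations approach to least-squares estimation, Part I. *IEEE Trans. Automat. Control* **13** 646–655.

[11] Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113** 221–253.

[12] Musco, C. and Musco, C. (2020). Projection-cost-preserving sketches: proof strategies and constructions. arXiv:2004.08434.

[13] Protter, P. (2005). *Stochastic Integration and Differential Equations*, 2nd ed. Springer.

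[14] Reiß, M. and Winkelmann, L. (2023). Inference on the maximal rank of time-varying covariance matrices using high-frequency data. *Ann. Statist.* **51** 791–815.

[15] Steck, J. (2026). Testing the rank of the spot covariance matrix of a multidimensional Itô semi-martingale. arXiv:2607.15945.
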